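\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,tikz-cd,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pp}{\mathbin{\Box}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
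\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Higher Blakers--Massey theorems and tidy maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the cellular and modal refinements of the Blakers--Massey theorem from squares to cubes of every dimension, in every $\infty$-topos.
If the initial maps of a strongly cocartesian $n$-cube have connected fibers $F_1,\dots,F_n$, we prove that its total fiber is $\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n)$-cellular.
A cubical Blakers--Massey theorem for arbitrary modalities follows.
The proof goes through a general principle: for functors with connected values which preserve sifted colimits, a connectivity estimate is equivalent to a cellular inequality.
For left exact modalities, a tidy map allows us to remove the hypothesis on the fibers.
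This gives higher Blakers--Massey theorems for the towers of Goodwillie and Weiss.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper solves the problem of extending the generalized Blakers--Massey theorems from squares to cubes.
Any $n$ maps $f_i:A\to B_i$ span a strongly cocartesian $n$-cube, whose \emph{gap map} goes from $A$ to the limit of the other vertices.
The higher Blakers--Massey theorem bounds the connectivity of this map.
For $n=2$, the bound is known to be a consequence of statements in which no numbers appear.
We prove such statements for all $n$, in two forms:
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item a \emph{cellular} form, which builds the total fiber of the cube by colimits from one explicit object, and
\item a \emph{modal} form, which places the gap map in the left class of a modality on an $\infty$-topos.
\end{itemize}
Our method is related to the work of Anel, Biedermann, Finster and Joyal on tidy maps \cite{tidy}.
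We recall two ideas from it:
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item the telescope of a tidy map converts a connectivity estimate into an exact statement, and
\item the maps inverted by this telescope are generated under colimits by explicit fiberwise joins.
\end{itemize}
In \cite{tidy} these ideas serve to construct and compare towers of localizations.
Here the second is used to prove Theorem~\ref{intro:D}, and the first resembles one step in the proof of Theorem~\ref{intro:A}.

The numerical theorem for cubes is due to Ellis--Steiner \cite{ES} and Goodwillie \cite{Good92}; see also \cite{Munson}.
For squares, Chach\'olski \cite{Cha} proved a cellular inequality which holds after one suspension.
Chach\'olski, Scherer and Werndli \cite{CSW} removed the suspension, at the price of replacing cellular classes by the larger acyclic classes.
The theorem for squares and arbitrary modalities is due to Anel, Biedermann, Finster and Joyal \cite{gbm}.
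The extension to cubes was taken up by Werndli \cite{Werndli}, for acyclic inequalities of spaces, and the form of the bound in Theorem~\ref{intro:B} should be credited to that programme.
To our knowledge, the acyclic inequality was not known for cubes of arbitrary dimension, there was no cubical theorem for modalities, and the cellular inequality was unknown even for squares.

\subsection{Cellular point of view}

For a pointed object $W$ of an $\infty$-topos, let $\Cell(W)$ be the class generated under pointed colimits by the objects $W\wedge B_+$.
In spaces, this is Dror Farjoun's class of $W$-cellular spaces \cite{Farjoun}.

We consider the models of a pointed algebraic theory, each having underlying pointed spaces $U_0,\dots,U_n$ (Definition~\ref{def:theory}).
An \emph{operation} is a functor from models to pointed spaces which preserves sifted colimits.
Operations are the pointed objects of a presheaf topos, so it makes sense to ask if an operation is cellular.
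The next statement is part of Theorem~\ref{thm:transfer}.

\begin{thmintro}\label{intro:A}
Let $c,d_1,\dots,d_n\geq1$. The following conditions on an operation $F$ are equivalent:
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item $F(X)$ is $(c+\sum d_ik_i)$-connective whenever $U_i(X)$ is $k_i$-connective for $1\leq i\leq n$;
\item $F$ belongs to $\Cell(\Sigma^cU_1^{\wedge d_1}\wedge\dots\wedge U_n^{\wedge d_n})$.
\end{enumerate}
\end{thmintro}

The first condition is about numbers and spaces.
The second one can be transported to any $\infty$-topos.
Table~\ref{table} lists the two cases that we work out.

\begin{table}[ht]
\centering
\caption{Applications of Theorem~\ref{intro:A}}\label{table}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\cline{2-3}
\multicolumn{1}{c|}{} & Blakers--Massey & Taylor tower of the identity\\
\hline
Models & $(A\to B_i)_i$ with $A$ and the fibers $F_i$ connected & connected spaces $X$\\
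\hline
Free models & wedges of colored circles & wedges of circles\\
\hline
Operation & total fiber of the cube & fiber of $X\to P_mX$\\
\hline
Cell & $\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n)$ & $\Sigma(\Omega X)^{\wedge m+1}$\\
\hline
\end{tabular}
\end{table}

The first column is our main result, Theorem~\ref{thm:cellular}.

\begin{thmintro}\label{intro:B}
Let $f_i:A\to B_i$, $1\leq i\leq n$, be pointed maps in an $\infty$-topos, with fibers $F_i$.
If the maps $f_i$ are $0$-connected, the total fiber of the strongly cocartesian cube that they span belongs to
\[
\Cell\big(\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n)\big)\,.
\]
\end{thmintro}

The proof does not use the numerical theorem, which it recovers for such maps.
The hypothesis on the $f_i$ cannot be dropped (Example~\ref{ex:needed}).

Studying a functor through its values on free objects is an old device, going back to Dold--Puppe \cite{DP}.
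For its use with cellular classes, see \cite{Farjoun,CFFS}.
Our Proposition~\ref{prop:rigid} is a relative of the comparison between the cotriple calculus of Johnson--McCarthy \cite{JM} and Goodwillie's calculus, due to Mauer-Oats \cite{MO}.
We give a direct proof from Segal's theorem on $\Gamma$-spaces.

\subsection{Modal point of view}

Base points can be eliminated by working over $A$.
Let $L_i\to A$ be the family whose fiber at $a$ is the loop object at $a$ of the fiber of $f_i$ through $a$.
Write $\Sigma_A$ and $\wedge_A$ for the fiberwise suspension and smash product.
The next two statements are Theorems~\ref{thm:modal} and~\ref{thm:congruence}.

\begin{thmintro}\label{intro:C}
Let $f_i:A\to B_i$ be $0$-connected maps in an $\infty$-topos.
If the left class of a modality contains the map $\Sigma_A(L_1\wedge_A\dots\wedge_AL_n)\to A$, it contains the gap map of the cube spanned by the $f_i$.
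\end{thmintro}

For left exact modalities, no hypothesis of connectivity is needed.
Their left classes are called \emph{congruences}.

\begin{thmintro}\label{intro:D}
Let $\mc K_1,\dots,\mc K_n$ and $\mc K$ be congruences in an $\infty$-topos, such that $\mc K$ contains all pushout products $u_1\pp\dots\pp u_n$ with $u_i\in\mc K_i$.
If $f_i:A\to B_i$ belongs to $\mc K_i$ for every $i$, the gap map of the cube spanned by the $f_i$ belongs to $\mc K$.
\end{thmintro}

Applied to the Goodwillie and Weiss towers, this extends to cubes the theorems for squares of \cite{gbm2} and \cite{tidy} (Corollary~\ref{cor:towers}).

\section{Tools from higher topos theory}

From now on we say category and topos for $\infty$-category and $\infty$-topos.
The category of spaces is $\mc S$, a terminal object is written $1$, and $\mc E_*$ is the category of pointed objects of $\mc E$.
A pointed space is \emph{$k$-connective} if $\pi_j$ vanishes for $j<k$.
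A map is \emph{$k$-connected} if its fibers are $k$-connected; this differs by one from the convention of \cite{Good92}.
\emph{Connected} means $0$-connected, and \emph{surjection} means effective epimorphism.
Localizations of topoi are assumed to be accessible.

\subsection{Cellular and acyclic classes}

\begin{definition}
For a pointed object $W$ of a topos $\mc E$, let $\Cell(W)$ be the smallest full subcategory of $\mc E_*$ which is closed under colimits and contains $W\wedge B_+$ for every $B$ in $\mc E$.
\end{definition}

It is enough to let $B$ run through a set which generates $\mc E$ under colimits.

\begin{lemma}\label{lem:transport}
If a functor $\phi$ between topoi preserves colimits and finite products, it sends $\Cell(W)$ into $\Cell(\phi W)$.
\end{lemma}

\begin{proof}
The functor induced on pointed objects preserves colimits and smash products, and sends $B_+$ to $(\phi B)_+$.
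\end{proof}

Following \cite{HS}, a class of maps in a topos is \emph{acyclic} if it contains the isomorphisms and is closed under composition, base change, and colimits in the category of arrows.
The left class of a modality, that is, of a factorization system stable under base change, is acyclic.
The $k$-connected maps are an example.

\begin{lemma}\label{lem:acyclic}
Let $\mc A$ be an acyclic class.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $W\to1$ is in $\mc A$, then $Y\to1$ is in $\mc A$ for every $Y$ in $\Cell(W)$.
\item If the base change of a map $g$ along a surjection is in $\mc A$, then $g$ is in $\mc A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The object $W\wedge B_+$ is the pushout of $W\times B\leftarrow B\to1$.
It maps to the pushout of $B\leftarrow B\to1$, which is $1$, by a colimit of maps of $\mc A$.
Next, a pointed colimit indexed by $I$ is an unpointed colimit indexed by the cone $I^{\triangleleft}$.
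This cone is weakly contractible, so the corresponding colimit of terminal objects is terminal.
Hence the pointed objects $Y$ with $Y\to1$ in $\mc A$ are closed under colimits.

(ii) The map $g$ is the colimit of its base changes to the terms of the \v Cech nerve of the surjection.
\end{proof}

\subsection{Sifted colimits}

\begin{lemma}\label{lem:realization}
For a sifted diagram of maps of pointed spaces $p_\alpha:Y_\alpha\to Z_\alpha$ with all $Z_\alpha$ connected, the map $\colim\fib(p_\alpha)\to\fib(\colim p_\alpha)$ is invertible.
\end{lemma}

\begin{proof}
This holds for filtered colimits by \cite[Proposition 5.3.3.3]{HTT} and for geometric realizations by \cite[Lemma 5.5.6.17]{HA}.
The general case follows by \cite[Corollary 5.5.8.17]{HTT}.
\end{proof}

The two observations of the next lemma come from the long exact sequence of homotopy groups.

\begin{lemma}\label{lem:fibers}
\begin{enumerate}[label={\rm(\roman*)}]
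\item Suppose that $p:Y\to Z$ has a pointed section and that $Y$ is connected.
Then $\fib(p)$ is connected and its homotopy groups inject into those of $Y$.
\item A map of fiber sequences of pointed spaces with connected bases, which is invertible on bases and on fibers, is invertible on total spaces.\qed
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:reduced}
Suppose that $G:\mc S_*\to\mc S_*$ preserves sifted colimits and is \emph{reduced}, meaning that $G(1)=1$.
Then $G$ preserves $k$-connective spaces.
\end{lemma}

\begin{proof}
A $k$-connective space $S$ is the realization of a pointed simplicial set $S_\bullet$ with a single simplex in each degree $<k$.
Then $G(S)$ is the realization of $G(S_\bullet)$, which is contractible in degrees $<k$ and nonempty in all degrees.
Such a realization is $k$-connective \cite[Lemma 2.4]{ERW}.
\end{proof}

\subsection{Tidy maps}\label{subsec:tidy}

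Let $z:Z\to\mathbf 1$ be a map from a compact object to the unit of a compactly generated symmetric monoidal category whose compact objects form a monoidal subcategory.
It gives an endofunctor $T=[Z,-]$, a map $t:\Id\to T$, and a telescope $P=\colim_kT^k$.
In \cite{tidy}, building on an argument of Weiss \cite{Weiss98}, the map $z$ is called \emph{tidy} if $P(z)$ is invertible.
It is shown there that $P$ is then a left exact reflector onto the \emph{$T$-closed} objects, those for which $t$ is invertible.
The maps inverted by $P$ are generated by the maps $z\otimes D$, and the same holds in modules over the monoidal category.

We shall meet two tidy maps, and we prove directly what we need about each.
The first one is the fiberwise join $(1\to\Id)^{\star2}$, which gives Goodwillie's first approximation.
On a reduced functor $N$ of pointed spaces,
\begin{equation}\label{eq:T}
TN(Y)=\Omega N(\Sigma Y)\qquad\text{and}\qquad PN(Y)=\colim_k\Omega^kN(\Sigma^kY)\,.
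\end{equation}
We will show that certain functors are trivial by proving that they are $T$-closed, and that a connectivity estimate forces their telescope to vanish.
The second tidy map is a fiberwise join of $n$ idempotent maps; it appears in Section~\ref{sec:congruences}.

\section{Theories and their operations}

\subsection{Operations}

\begin{definition}\label{def:theory}
A \emph{theory} is a small pointed category $\TT$ with finite coproducts, together with objects $g_0,\dots,g_n$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item every object is a finite coproduct of the $g_i$, and
\item for $1\leq i\leq n$, the space $\map(g_i,K)$ is contractible whenever $K$ is a coproduct of objects $g_j$ with $j\neq i$.
\end{enumerate}
We say that an object $K$ as in (ii) \emph{omits} $i$.
\end{definition}

The object $g_0$ plays the role of a parameter and may be zero.
The category $\mc C$ of \emph{models} consists of the functors $\TT^\op\to\mc S$ which preserve finite products.
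It is pointed and presentable, and it contains $\TT$.
We write $S\otimes X$ for the tensor of a model $X$ with a pointed space $S$, and we put $U_i=\map(g_i,-):\mc C\to\mc S_*$.

\begin{definition}
An \emph{operation} is a functor $\mc C\to\mc S_*$ which preserves sifted colimits.
\end{definition}

The $U_i$ are operations.
By \cite[Proposition 5.5.8.15]{HTT}, restriction to $\TT$ is an equivalence from the functors $\mc C\to\mc S$ preserving sifted colimits to the topos
\[
\mc O=\Fun(\TT,\mc S)\,.
\]
We identify the two, so that operations are the objects of $\mc O_*$.
The topos $\mc O$ is generated under colimits by the objects $R^K=\map(K,-)$ for $K$ in $\TT$.

\begin{example}
Take $n=1$ and $g_0=0$.
For $\TT$ the category of finite pointed sets, the models are the pointed spaces and $U_1$ is the identity.
For $\TT$ the category of finite wedges of circles, the models are the pointed connected spaces and $U_1=\Omega$.
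\end{example}

\begin{lemma}\label{lem:evaluation}
Let $L:\Fun(\mc I,\mc S)\to\mc E$ be a left exact localization and $Y:\mc I\to\mc C$ a functor.
Then the functor $\mc O\to\mc E$ sending $F$ to $L(F\circ Y)$ preserves colimits and finite products.
In particular, so does evaluation at a model.
\end{lemma}

\begin{proof}
Sifted colimits of spaces commute with colimits and with finite products.
So $\mc O$ is closed under both in $\Fun(\mc C,\mc S)$, and they are preserved by precomposition with $Y$ and by $L$.
\end{proof}

\subsection{Differences}

For an operation $F$ with connected values and a model $Y$, we put
\[
D_YF(X)=\fib\big(F(X\sqcup Y)\to F(X)\big)\qquad\text{and}\qquad\Delta_i=D_{g_i}\,,
\]
where the map collapses $Y$.
This map has a pointed section.
By Lemmas~\ref{lem:realization} and~\ref{lem:fibers}, the space $D_YF(X)$ is connected, it preserves sifted colimits in $X$ and in $Y$, and
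\begin{equation}\label{eq:inject}
\pi_*D_YF(X)\to\pi_*F(X\sqcup Y)\quad\text{is injective.}
\end{equation}
The constructions $D_Y$ commute with each other.
There are natural fiber sequences
\begin{equation}\label{eq:additivity}
D_{Y'}F(X\sqcup Y)\to D_{Y\sqcup Y'}F(X)\to D_YF(X)\,.
\end{equation}

\begin{lemma}\label{lem:cotensor}
Let $W=U_1^{\wedge d_1}\wedge\dots\wedge U_n^{\wedge d_n}$.
For an operation $F$ with connected values and $K$ in $\TT$, we have naturally
\[
\map_{\mc O_*}(\Sigma^cW\wedge R^K_+,F)=\Omega^c\Delta_1^{d_1}\cdots\Delta_n^{d_n}F(K)\,.
\]
\end{lemma}

\begin{proof}
The object $U_i\wedge R^K_+$ is the cofiber of the inclusion of $R^K$ into $U_i\times R^K=R^{K\sqcup g_i}$.
By the Yoneda lemma, $\Delta_iF$ is therefore the internal hom from $U_i$ to $F$ in $\mc O_*$.
The formula follows by iteration.
\end{proof}

\section{Connectivity estimates and cellular classes}

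\subsection{Maps which are determined by a difference}

In this subsection the models are pointed spaces, and $\Delta=D_{S^0}$.

\begin{definition}
Let $d\geq1$.
An operation $G$ on pointed spaces \emph{vanishes to order $d$} if there is an integer $b$ such that, for every $k\geq0$, it sends $k$-connective spaces to $(dk-b)$-connective spaces.
\end{definition}

\begin{lemma}\label{lem:differences}
Let $\alpha$ be a map between operations with connected values.
If $\Delta^e\alpha$ is invertible, then so is $D_{Y_1}\cdots D_{Y_e}\alpha$ for all pointed spaces $Y_1,\dots,Y_e$.
\end{lemma}

\begin{proof}
Since the differences commute, we may assume $e=1$.
For a finite pointed set $Y$, the map $D_Y\alpha$ is invertible by induction, using \eqref{eq:additivity} and Lemma~\ref{lem:fibers}.
The finite pointed sets generate $\mc S_*$ under sifted colimits.
\end{proof}

\begin{lemma}\label{lem:closed}
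Let $\beta:G\to H$ be a map between reduced operations with connected values.
Suppose that $D_YD_{Y'}\beta(1)$ is invertible for all $Y$ and $Y'$.
Then the fiber $N$ of $\beta$ is $T$-closed: the map $N(Y)\to\Omega N(\Sigma Y)$ is invertible for every $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:realization}, $N$ is a reduced operation.
In the square
\[
\begin{tikzcd}
G(Y\vee Y')\ar[r]\ar[d] & G(Y)\times G(Y')\ar[d]\\
H(Y\vee Y')\ar[r] & H(Y)\times H(Y')
\end{tikzcd}
\]
the map between the horizontal fibers is $D_YD_{Y'}\beta(1)$, and the spaces on the right are connected.
So the square is cartesian, and $N(Y\vee Y')=N(Y)\times N(Y')$.
For fixed $Y$, the functor $S\mapsto N(S\wedge Y)$ on finite pointed sets is thus a special $\Gamma$-space.

We claim that the monoid $\pi_0N(Y)$ is a group.
The natural boundary map $\delta:\pi_1H(Y)\to\pi_0N(Y)$ is surjective, because $G(Y)$ is connected.
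Given $a$ in $\pi_1H(Y)$, consider the element $a'=i_1(a)\,i_2(a^{-1})$ of $\pi_1H(Y\vee Y)$, where $i_1,i_2$ are the two inclusions.
Since $H$ is reduced, the two projections send $a'$ to $a$ and $a^{-1}$.
The fold map sends it to the unit.
Applying $\delta$ gives $\delta(a)+\delta(a^{-1})=0$, as claimed.

By Segal's theorem \cite[Proposition 1.4]{Segal}, $N(Y)$ is the loop space of the realization of $N(S^1_\bullet\wedge Y)$, where $S^1_\bullet$ is the simplicial circle.
This realization is $N(\Sigma Y)$, since $N$ is an operation.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\alpha:G\to H$ be a map between operations with connected values, both vanishing to order $d$.
If $\Delta^d\alpha$ is invertible, then $\alpha$ is invertible.
\end{proposition}

\begin{proof}
Let $0\leq e<d$ and assume that $\Delta^{e+1}\alpha$ is invertible.
We will show that $\Delta^e\alpha$ is invertible.
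For every $S$ there is a fiber sequence
\[
D_S\Delta^eG(1)\to\Delta^eG(S)\to\Delta^eG(1)\,,
\]
and similarly for $H$.
The map $\alpha$ is invertible on the fibers by Lemma~\ref{lem:differences}.
It is therefore enough to prove that $\Delta^e\alpha(1)$ is invertible.

If $e=0$, this holds because $1$ is $k$-connective for all $k$, so that $G(1)$ and $H(1)$ are contractible.
If $e\geq1$, put
\[
\beta(Y_1,\dots,Y_e)=D_{Y_1}\cdots D_{Y_e}\alpha(1)\qquad\text{and}\qquad N=\fib(\beta)\,.
\]
Fix all variables but one.
In the remaining variable, $\beta$ is a map between reduced operations with connected values.
Its second difference at $1$ is an $(e+1)$-fold difference of $\alpha$, which is invertible by Lemma~\ref{lem:differences}.
By Lemma~\ref{lem:closed}, $N$ is $T$-closed in each variable.
It is then equal to every stage of its telescope \eqref{eq:T}:
\[
N(S^0,\dots,S^0)=\Omega^{ek}N(S^k,\dots,S^k)\qquad\text{for all }k\geq0\,.
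\]

We now use the estimate, with a constant $b$ which works for both $G$ and $H$.
By \eqref{eq:inject}, the homotopy groups of the source and target of $\beta(S^k,\dots,S^k)$ inject into those of $G(S^k\vee\dots\vee S^k)$ and $H(S^k\vee\dots\vee S^k)$.
So $N(S^k,\dots,S^k)$ is $(dk-b-1)$-connective, and $N(S^0,\dots,S^0)$ is $((d-e)k-b-1)$-connective.
As $e<d$ and $k$ is arbitrary, this space is contractible.
It is the fiber of $\Delta^e\alpha(1)$, whose target is connected.
Hence $\Delta^e\alpha(1)$ is invertible.
\end{proof}

\subsection{The transfer theorem}

We return to an arbitrary theory.
We say that an operation $F$ \emph{vanishes to order $d$ in the variable $i$} if, for every $K$ in $\TT$ which omits $i$, the operation
\[
S\longmapsto F\big(K\sqcup(S\otimes g_i)\big)
\]
on pointed spaces vanishes to order $d$.

\begin{example}\label{ex:order-one}
If $F(K)=1$ for every $K$ which omits $i$, then $F$ vanishes to order $1$ in the variable $i$, with $b=0$, by Lemma~\ref{lem:reduced}.
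This applies to $F=U_i$ for $i\geq1$.
\end{example}

\begin{theorem}\label{thm:transfer}
Let $c,d_1,\dots,d_n\geq1$ and $W=U_1^{\wedge d_1}\wedge\dots\wedge U_n^{\wedge d_n}$.
For an operation $F$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $F$ belongs to $\Cell(\Sigma^cW)\subset\mc O_*$.
\item For all $k_1,\dots,k_n\geq0$, the space $F(X)$ is $(c+\sum d_ik_i)$-connective whenever $U_i(X)$ is $k_i$-connective for $1\leq i\leq n$.
\item $F$ has $c$-connective values, and it vanishes to order $d_i$ in the variable $i$ for $1\leq i\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i).
By Lemmas~\ref{lem:transport} and~\ref{lem:evaluation}, the space $F(X)$ is in $\Cell(\Sigma^cW(X))$.
For $X$ as in (ii), the space $\Sigma^cW(X)$ is $(c+\sum d_ik_i)$-connective, and this property is preserved by pointed colimits.
So (i) implies (ii).

By Example~\ref{ex:order-one}, the space $U_i(K\sqcup(S\otimes g_i))$ is $k$-connective if $S$ is $k$-connective and $K$ omits $i$.
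So (ii) implies (iii).

Assume (iii).
The category $\Cell(\Sigma^cW)$ is generated under colimits by the set of objects $\Sigma^cW\wedge R^K_+$.
It is therefore presentable, and its inclusion into $\mc O_*$ has a right adjoint.
Let $\alpha:C\to F$ be the counit at $F$.
The operation $C$ satisfies (i), hence also (iii).
We will prove that $\alpha$ is invertible.
For $0\leq j\leq n$, write
\[
\alpha_j=\Delta_1^{d_1}\cdots\Delta_j^{d_j}\alpha:C_j\to F_j\,.
\]

\smallskip
\noindent Step 1: the map $\alpha_n$ is invertible.
Indeed, $\alpha$ is invertible on mapping spaces out of $\Sigma^cW\wedge R^K_+$.
By Lemma~\ref{lem:cotensor}, this says that $\Omega^c\alpha_n(K)$ is invertible for every $K$ in $\TT$.
The spaces $C_n(K)$ and $F_n(K)$ are $c$-connective by \eqref{eq:inject}, so $\alpha_n(K)$ is invertible.

\smallskip
\noindent Step 2: if $j\geq1$ and $\alpha_j$ is invertible, then so is $\alpha_{j-1}$.
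Let $K$ omit $j$, and consider the map of operations on pointed spaces
\[
\gamma(S)=\alpha_{j-1}\big(K\sqcup(S\otimes g_j)\big)\,.
\]
Its source and target have connected values.
By \eqref{eq:inject}, their homotopy groups inject into those of $C$ and $F$ at $K'\sqcup(S\otimes g_j)$, where $K'$ is obtained from $K$ by adding $d_i$ copies of $g_i$ for $1\leq i<j$.
Since $K'$ omits $j$, they vanish to order $d_j$.
Moreover $\Delta^{d_j}\gamma(S)=\alpha_j(K\sqcup(S\otimes g_j))$ is invertible.
By Proposition~\ref{prop:rigid}, $\gamma$ is invertible.
Every object of $\TT$ has the form $K\sqcup(S\otimes g_j)$ with $K$ omitting $j$, so $\alpha_{j-1}$ is invertible.

\smallskip
By descending induction, $\alpha=\alpha_0$ is invertible.
\end{proof}

\begin{remark}
The theorem fails for $c=0$.
Let $F$ be the operation on pointed spaces defined by the special $\Gamma$-set of the monoid $(\{0,1\},\max)$.
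This monoid has a contractible classifying space, so $F$ is contractible on connected spaces and satisfies (ii) for any $d_1$.
But its second difference is trivial, so all maps from $\Cell(U_1^{\wedge2})$ to $F$ are null, whereas $F(S^0)$ has two points.
\end{remark}

\section{Intermezzo on fans}

\subsection{Fans and their cubes}

Let $n\geq1$ and $\ul n=\{1,\dots,n\}$.
Let $\Lambda$ be the poset of subsets of $\ul n$ with at most one element.
A \emph{fan} in a category with finite colimits is a diagram $X$ indexed by $\Lambda$, that is, a family of maps
\[
f_i:X_\emptyset\to X_i\,,\qquad1\leq i\leq n\,.
\]
Its \emph{cube} is the left Kan extension $I\mapsto X_I$ to all subsets $I\subset\ul n$.
Thus $X_I$ is the wide pushout of the $f_i$ for $i\in I$.
The cubes of fans are exactly the strongly cocartesian cubes.
In a topos, the \emph{gap map} is
\[
\gap(X):X_\emptyset\to\lim_{I\neq\emptyset}X_I\,.
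\]
If $X$ is pointed, the \emph{total fiber} $\tfib(X)$ is the fiber of $\gap(X)$, and we write $F_i$ for the fiber of $f_i$.

\subsection{The theory of colored circles}

Let $\mc C_n$ be the category of fans of pointed spaces such that the space $X_\emptyset$ and the maps $f_i$ are connected.
It is closed under colimits among all pointed fans.
Let $g_0$ be the constant fan with value $S^1$.
For $i\geq1$, let $g_i$ be obtained from $g_0$ by collapsing the circle at the vertex $i$.
Then
\[
U_0(X)=\map(g_0,X)=\Omega X_\emptyset\qquad\text{and}\qquad U_i(X)=\map(g_i,X)=\Omega F_i\,.
\]
Let $\TT_n\subset\mc C_n$ be the full subcategory of finite coproducts of the $g_i$.
If $K$ is such a coproduct, $K_\emptyset$ is a wedge of circles with colors in $\{0,\dots,n\}$.
The space $K_I$ is obtained from it by collapsing the circles whose color lies in $I$.

\begin{proposition}\label{prop:fans}
The category $\TT_n$ is a theory, and $\mc C_n$ is its category of models.
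\end{proposition}

\begin{proof}
If $K$ omits $i\geq1$, then $f_i$ is invertible and $U_i(K)=1$.
So $\TT_n$ is a theory.

For $X$ in $\mc C_n$, the spaces $X_\emptyset$, $X_i$ and $F_i$ are connected.
By Lemma~\ref{lem:realization}, the functors $U_0,\dots,U_n$ preserve sifted colimits.
Hence the objects of $\TT_n$ are compact projective in $\mc C_n$.
By \cite[Propositions 5.5.8.15 and 5.5.8.22]{HTT}, the inclusion of $\TT_n$ extends to a fully faithful and cocontinuous functor from the models to $\mc C_n$.
The long exact sequences of the $f_i$ show that the $U_i$ are jointly conservative.
So the right adjoint of this functor is conservative, and the functor is an equivalence.
\end{proof}

\section{The Blakers--Massey theorem revisited}

\subsection{The total fiber is an operation}

\begin{proposition}\label{prop:tfib}
The functor $\tfib:\mc C_n\to\mc S_*$ is an operation with connected values.
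It is contractible on every object of $\TT_n$ which omits some $i\geq1$.
\end{proposition}

\begin{proof}
For disjoint subsets $I,J$ of $\ul n$, let $\Phi_{I,J}(X)$ be the total fiber of the face formed by the $X_{J\cup V}$ for $V\subset I$.
We show by induction on the cardinality of $I$ that $\Phi_{I,J}$ is an operation with connected values.
This holds for $\Phi_{\emptyset,J}(X)=X_J$.
For $i\notin I\cup J$, we have
\[
\Phi_{I\cup\{i\},J}=\fib\big(\Phi_{I,J}\to\Phi_{I,J\cup\{i\}}\big)\,.
\]
This is an operation by the induction hypothesis and Lemma~\ref{lem:realization}.
For $K$ in $\TT_n$, the map $K_{J\cup V}\to K_{J\cup\{i\}\cup V}$ collapses the circles of color $i$.
The inclusion of the other circles is a pointed section, natural in $V$.
So $\Phi_{I,J}(K)\to\Phi_{I,J\cup\{i\}}(K)$ has a pointed section, and its fiber is connected by Lemma~\ref{lem:fibers}.
Every model is a sifted colimit of objects of $\TT_n$, so $\Phi_{I\cup\{i\},J}$ has connected values.
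This completes the induction, and $\tfib=\Phi_{\ul n,\emptyset}$.

If $K$ omits $i$, all the edges of its cube in the direction $i$ are invertible, and the cube is cartesian.
\end{proof}

\begin{corollary}\label{cor:universal}
The operation $\tfib$ belongs to $\Cell\big(\Sigma(U_1\wedge\dots\wedge U_n)\big)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:tfib} and Example~\ref{ex:order-one}, it satisfies condition (iii) of Theorem~\ref{thm:transfer} with $c=d_1=\dots=d_n=1$.
\end{proof}

\subsection{The cellular theorem}

\begin{theorem}\label{thm:cellular}
Let $X$ be a pointed fan in a topos $\mc E$ whose maps $f_i$ are connected.
Then $\tfib(X)$ belongs to $\Cell\big(\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n)\big)$.
\end{theorem}

\begin{proof}
We first reduce to the case where $X_\emptyset$ is connected.
Pull the cube back to the component of the base point in $X_{\ul n}$.
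The new cube is strongly cocartesian, by universality of colimits, and it has the same $F_i$ and the same total fiber.
The map $X_\emptyset\to X_{\ul n}$ is connected, being a composite of cobase changes of the $f_i$.
So the new initial vertex is connected.

Choose a left exact localization $L:\Fun(\mc I,\mc S)\to\mc E$, and use its right adjoint to regard $X$ as a pointed fan in $\Fun(\mc I,\mc S)$.
In this presheaf topos, let $Y_\emptyset$ be the image of the base point $1\to X_\emptyset$.
Factor the map $Y_\emptyset\to X_i$ as a connected map $Y_\emptyset\to Y_i$ followed by a $0$-truncated map.
These factorizations are computed objectwise, so $Y$ is a functor $\mc I\to\mc C_n$.
They are also preserved by $L$.
In $\mc E$, the map $1\to X_\emptyset$ is surjective and the $f_i$ are connected.
It follows that $LY=X$.

By Lemma~\ref{lem:evaluation}, the functor $\phi(F)=L(F\circ Y)$ from $\mc O$ to $\mc E$ preserves colimits and finite products.
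Since $L$ preserves finite limits and colimits, we have $\phi(U_i)=\Omega F_i$ for $i\geq1$, and $\phi(\tfib)=\tfib(X)$.
We conclude by Corollary~\ref{cor:universal} and Lemma~\ref{lem:transport}.
\end{proof}

\begin{example}\label{ex:needed}
The $f_i$ must be assumed connected.
Let $f_1:S^1\to S^1$ have degree $2$ and let $f_2:S^1\to1$.
The pushout is $\mathbb{RP}^2$, and the total fiber is the fiber of a pointed map $S^0\to\Omega\mathbb{RP}^2$ which is injective on components.
It is therefore $\Omega^2S^2$, whereas $\Omega F_1$ is contractible.
\end{example}

\subsection{The theorem for modalities}

Let $X$ be a fan in a topos $\mc E$, not necessarily pointed, and put $A=X_\emptyset$.
The graphs of the maps $A\to X_I$ turn $A\times X$ into a pointed fan in $\mc E/A$.
The fiber of its $i$-th map is $A\times_{X_i}A$, pointed by the diagonal of $f_i$.
Let $L_i\to A$ be the loop object of this fiber in $\mc E/A$, and consider the map
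\[
w(X):\Sigma_A(L_1\wedge_A\dots\wedge_AL_n)\to A\,.
\]

\begin{theorem}\label{thm:modal}
If the maps $f_i$ are connected, then $\gap(X)$ belongs to every acyclic class which contains $w(X)$.
\end{theorem}

\begin{proof}
Let $g=\gap(X):A\to Q$, and let $\mc A$ be an acyclic class containing $w(X)$.
The total fiber of $A\times X$ in $\mc E/A$ is the projection $A\times_QA\to A$.
The maps of $\mc E/A$ whose underlying map is in $\mc A$ form an acyclic class.
By Theorem~\ref{thm:cellular} and Lemma~\ref{lem:acyclic}\,(i), the base change of $g$ along itself belongs to $\mc A$.
By Lemma~\ref{lem:acyclic}\,(ii), the theorem holds for $X$ as soon as $g$ is surjective.

We prove that $g$ is connected, by induction on $n$.
For $n=1$ we have $g=f_1$.
For $n\geq2$, write $Q=Q'\times_{Q''}X_n$, where
\[
Q'=\lim_{\emptyset\neq I\subset\ul{n-1}}X_I\qquad\text{and}\qquad Q''=\lim_{\emptyset\neq I\subset\ul{n-1}}X_{I\cup\{n\}}\,.
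\]
The maps $A\to Q'$ and $X_n\to Q''$ are the gap maps of two fans with $n-1$ connected maps.
They are connected by induction, and so is the base change $Q\to Q'$ of the second one.
Hence $g$ is invertible on $0$-truncations, and in particular surjective.
The theorem thus holds for $X$.
Finally, $w(X)$ is connected, being the fiberwise suspension of a map with a section.
Taking for $\mc A$ the class of connected maps, we find that $g$ is connected.
\end{proof}

\begin{remark}
If $f_i$ is $m_i$-connected with $m_i\geq0$, then $L_i\to A$ is $(m_i-1)$-connected and $w(X)$ is $(m_1+\dots+m_n)$-connected.
So the gap map is $(m_1+\dots+m_n)$-connected, which is the bound of \cite{ES} and \cite[Theorem 2.3]{Good92}.
For $n=2$, the map $w(X)$ is the fiberwise join of $L_1$ and $L_2$, a base change of the pushout product of the diagonals of $f_1$ and $f_2$.
For connected maps, we thus recover \cite[Theorem 4.1.1]{gbm}.
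\end{remark}

\begin{example}
Take a fan of three connected maps between connected spaces.
Suppose that $F_1,F_2,F_3$ are simply connected, with homotopy groups which are torsion at the sets of primes $\{2,3\}$, $\{3,5\}$ and $\{2,5\}$ respectively.
The reduced homology of $\Omega F_i$ is torsion at the same primes as the homotopy of $F_i$.
By the K\"unneth formula, $\Sigma(\Omega F_1\wedge\Omega F_2\wedge\Omega F_3)$ is contractible.
Theorem~\ref{thm:modal}, applied to the class of isomorphisms, shows that the cube is cartesian.
No numerical estimate gives this conclusion.
\end{example}

\section{The theorem for congruences}\label{sec:congruences}

\subsection{The tidy map of a cube}

For $v$ in $\Lambda$, let $h_v=\map_\Lambda(v,-)$.
Thus $h_\emptyset$ is the terminal fan of spaces, and $h_i$ is a point at the vertex $i$ and empty elsewhere.
Let $\mc D$ be the category of fans generated by the $h_v$ under finite colimits.
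We work in the topos $\Fun(\mc D,\mc S)$ and write again $R^K=\map(K,-)$.

\begin{construction}
For $I\subset\ul n$ and a fan $K$, let $r_IK$ be the fan formed by the maps $K_I\to K_{I\cup\{j\}}$.
Its cube is $J\mapsto K_{I\cup J}$.
We have $r_\emptyset=\Id$ and $r_Ir_J=r_{I\cup J}$.
The functor $r_I$ preserves colimits, sends $h_i$ to $h_\emptyset$ for $i\in I$, and fixes the other $h_v$.
In particular it preserves $\mc D$.
For $K$ in $\mc D$, put
\[
z_K:Z_K=\colim_{I\neq\emptyset}R^{r_IK}\longrightarrow R^K\,.
\]
For $F$ in $\Fun(\mc D,\mc S)$, put
\[
TF(K)=\map(Z_K,F)=\lim_{I\neq\emptyset}F(r_IK)\,,
\]
and let $t_F:F\to TF$ be induced by the maps $z_K$.
\end{construction}

The cube $I\mapsto r_IK$ is strongly cocartesian, so the cube $I\mapsto R^{r_IK}$ is strongly cartesian.
Hence $z_K$ is the fiberwise join of the $n$ maps $R^{r_{\{i\}}K}\to R^K$.
By universality of colimits, it is the base change of their pushout product along the diagonal of $R^K$.

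\begin{remark}
This is an instance of the construction recalled in Subsection~\ref{subsec:tidy}.
The functors from the poset of subsets of $\ul n$ to $\mc S$ form a monoidal category for the convolution defined by the union, which is their cartesian product.
It acts on $\Fun(\mc D,\mc S)$ through the $r_I$.
The join $z:Z\to1$ of the maps $\map(\{i\},-)\to1$ is a monomorphism, so that $[Z,Z]=1$ and $z$ is tidy.
We have $z_K=z\otimes R^K$, and $T$ is the cotensor with $Z$.
The next lemma says that the telescope stops after one step.
\end{remark}

\begin{lemma}\label{lem:idempotent}
The maps $Tt_F$ and $t_{TF}$ are invertible.
Moreover, every cocontinuous functor on $\Fun(\mc D,\mc S)$ with values in a topos which inverts all the $z_K$ inverts all the $t_F$.
\end{lemma}

\begin{proof}
A cube is cartesian if all its edges in one direction are invertible.
For $J\neq\emptyset$, the cube $I\mapsto F(r_{I\cup J}K)$ has this property in every direction belonging to $J$.
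Each of the maps $(Tt_F)(K)$ and $t_{TF}(K)$ is the limit, over $J\neq\emptyset$, of the gap maps of these cubes.
So both are invertible.

By \cite[Proposition 5.2.7.4]{HTT}, $T$ is a reflector onto the objects $F$ for which $t_F$ is invertible.
These are the objects which are local for the $z_K$.
By \cite[Proposition 5.5.4.15]{HTT}, the maps $t_F$ belong to the strongly saturated class generated by the $z_K$.
The maps inverted by a cocontinuous functor form a strongly saturated class.
\end{proof}

\subsection{Proof of the theorem}

A \emph{congruence} in a topos is the class of maps inverted by a left exact localization.
It is closed under base change and under finite limits of arrows.

\begin{theorem}\label{thm:congruence}
Let $\mc K_1,\dots,\mc K_n,\mc K$ be congruences in a topos $\mc E$.
Suppose that $u_1\pp\dots\pp u_n$ is in $\mc K$ whenever each $u_i$ is in $\mc K_i$.
If $X$ is a fan with $f_i$ in $\mc K_i$ for all $i$, then $\gap(X)$ is in $\mc K$.
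\end{theorem}

\begin{proof}
The category $\mc D^\op$ is the free completion of $\Lambda$ under finite limits.
So $X$ extends to a left exact functor $K\mapsto X^K$ from $\mc D^\op$ to $\mc E$, with $X^{h_v}=X_v$.
By \cite[Proposition 6.1.5.2]{HTT}, this extends in turn to a cocontinuous left exact functor
\[
\phi:\Fun(\mc D,\mc S)\to\mc E\,,\qquad\phi(R^K)=X^K\,.
\]

The map $X^{r_{\{i\}}K}\to X^K$ is in $\mc K_i$ for every $K$.
Indeed, it is $f_i$ for $K=h_i$ and is invertible for the other $h_v$.
In general it is a finite limit of such maps.
The map $\phi(z_K)$ is a base change of the pushout product of these $n$ maps, so it is in $\mc K$.
Apply Lemma~\ref{lem:idempotent} to the composite of $\phi$ with the localization defined by $\mc K$.
We obtain that $\phi(t_F)$ is in $\mc K$ for every $F$.

Take $F(K)=K_\emptyset$.
Then $F(r_IK)=K_I$, so $t_F$ is the gap map of the fan $v\mapsto R^{h_v}$.
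The functor $\phi$ sends this fan to $X$ and preserves finite limits and colimits.
Hence $\phi(t_F)=\gap(X)$.
\end{proof}

\section{Applications to functor calculus}

\subsection{The Goodwillie and Weiss towers}

Let $\mc E$ be either $\Fun(\mc B,\mc S)$, for a small category $\mc B$ with finite colimits and a terminal object, or $\Fun(\mc J,\mc S)$, for the category $\mc J$ of finite dimensional Euclidean spaces and linear isometries.
Let $P_m$ be the $m$-th reflector of the Goodwillie tower \cite{Good03} in the first case, and of the Weiss tower \cite{Weiss95} in the second.
These reflectors are left exact.
Both towers are completion towers, by \cite[Section 4.3]{product} and \cite[Theorem B]{tidy} respectively.
We only need the following consequence: the pushout product of a $P_a$-equivalence and a $P_b$-equivalence is a $P_{a+b+1}$-equivalence.
Theorem~\ref{thm:congruence} now gives:

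\begin{corollary}\label{cor:towers}
Let $X$ be a fan in $\mc E$ such that $f_i$ is a $P_{m_i}$-equivalence for every $i$.
Then $\gap(X)$ is a $P_m$-equivalence for $m=m_1+\dots+m_n+n-1$.\qed
\end{corollary}

\subsection{The remainders of the identity}

Our last application uses Theorem~\ref{thm:transfer} with a higher order of vanishing.
Let $P_mX$ be the value at a pointed object $X$ of the $m$-th Goodwillie approximation of the identity.
It is the colimit of the objects $T_m^k(\Id)(X)$, where $T_mG(X)=\lim_{\emptyset\neq I\subset\ul{m+1}}G(I\star X)$.
This formula uses only finite limits and colimits of small diagrams.
It makes sense in any topos and commutes with left exact localizations.

\begin{corollary}
For a pointed connected object $X$ of a topos, the fiber of $X\to P_mX$ belongs to $\Cell\big(\Sigma(\Omega X)^{\wedge m+1}\big)$.
\end{corollary}

\begin{proof}
We use two known facts about pointed spaces.
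\begin{enumerate}[label=(\alph*)]
\item If $X$ is $k$-connected with $k\geq0$, the map $X\to P_mX$ is $(m+1)k$-connected.
This follows from \cite[Theorem 2.3]{Good92} and \cite[Propositions 1.4 and 1.5]{Good03}.
\item For $m\geq1$, the space $P_mX$ is the fiber of a natural map
\[
P_{m-1}X\to\Omega^\infty\Sigma(\partial_m\wedge X^{\wedge m})_{h\Sigma_m}\,,
\]
where the spectrum $\partial_m$ is $(1-m)$-connective \cite[Lemma 2.2]{Good03}, \cite{Johnson}.
\end{enumerate}
Consider the theory of wedges of circles, whose models are the pointed connected spaces.
On such spaces, the target in (b) is connected.
It preserves sifted colimits, since $\Omega^\infty$ does so on connective spectra \cite[Proposition 1.4.3.9]{HA}.
By Lemma~\ref{lem:realization} and induction, $P_m$ is an operation.
It has connected values by (a), so $F(X)=\fib(X\to P_mX)$ is an operation too.
By (a) again, $F(X)$ is $(1+(m+1)k)$-connective when $\Omega X$ is $k$-connective.
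By Theorem~\ref{thm:transfer}, $F$ is in $\Cell(\Sigma U_1^{\wedge m+1})$.

A pointed connected object of a topos is the localization of a presheaf of pointed connected spaces, as in the proof of Theorem~\ref{thm:cellular}.
We conclude by Lemmas~\ref{lem:evaluation} and~\ref{lem:transport}.
\end{proof}

\end{document}
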